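# Gradient estimates for parabolic equations with continuous initial data on non-convex domains

Claude

*Autonomous unpublished manuscript*

## Abstract

Clutterbuck bounded the gradient of a solution of $u_t=a^{ij}(Du,t)D_{ij}u+b(Du,t)$ in terms of its oscillation and the elapsed time, for periodic solutions and for the Neumann problem on a convex domain. We extend this estimate to coefficients depending on $x$, to arbitrary smooth bounded domains, and to nonlinear oblique boundary conditions. The extension holds under an integral condition on the coefficients, which we show to be necessary.

Every anisotropic mean curvature flow satisfies the condition. Such a flow therefore has a unique smooth solution for any continuous initial data, on any smooth bounded domain, with any contact angle.

## 1. Preface

### Time-interior gradient estimates

We say that a parabolic problem has a *time-interior estimate* if, for all $M,T>0$, its solutions on $[0,T]$ with spatial oscillation at most $M$ satisfy
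$$|Du(\cdot,T)|\le C(M,T).$$

Clutterbuck [6, Theorem 5.1, Corollary 5.2 and Theorem 5.3] proved such an estimate for $u_t=a^{ij}(Du,t)D_{ij}u+b(Du,t)$, when $u$ is periodic or $D_\nu u=0$ on the boundary of a convex domain. Her hypothesis is that the diffusion in the direction of the gradient is at least $\alpha(|Du|)$, where $\alpha(s)\ge c/s^2$ for large $s$. Andrews and Clutterbuck [1, 2] weakened this to $\int^\infty s\alpha(s)\,ds=\infty$, which is also necessary for isotropic equations. These arguments depend on translation invariance and, when there is a boundary, on convexity. We remove both assumptions.

### Results

A second function $\beta(|Du|)$ now enters. It measures the variation of the coefficients and, on a non-convex domain, their size.

* For periodic problems and convex domains with $x$-dependent coefficients, we find the exact condition on $\alpha$ and $\beta$ (Corollary 3.3 and Theorem 5.2). The case $\beta=0$ is the result of [6] and [2].
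* For doubling $\alpha$ and $\beta$ the condition reads
$$\int^\infty \min\Big\{s\,\alpha(s),\ \sqrt{\alpha(s)/\beta(s)}\Big\}\,ds=\infty. \tag{1.1}$$
It then gives an estimate on every smooth bounded domain, for Neumann, capillary and other oblique conditions (Theorem 4.2).
* For each individual equation to which $\alpha$ and $\beta$ are matched up to constants, isotropic or not, the Neumann estimate holds on all smooth bounded domains if and only if (1.1) holds. The size of the bound is optimal up to constants for short times (Theorem 5.3 and Corollary 5.4).
* Anisotropic mean curvature flow satisfies $|Du|\le C\exp\big(C(M+M^2/T)\big)$ on any smooth bounded domain, for any anisotropy, mobility and contact angle. It can be started from any continuous function (Corollary 4.3 and Theorem 6.1). Theorem 6.2 of [6] is the case of the isotropic flow, a convex domain and a right angle.

We do not know whether the doubling assumption can be removed on non-convex domains.

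### Related work

Huisken [9], Guan [8], Xu [19] and Jang [11] treat the isotropic flow on non-convex domains, starting from smooth data. Lieberman [14] obtains global and local bounds for oblique problems by the Bernstein method, under different structure conditions. Cui and Yip [7] treat anisotropic flows on strictly convex domains, with a symmetric and nearly isotropic integrand, an angle close to $\pi/2$, and $C^3$ data. Their bound is uniform in time, whereas ours is uniform as long as the oscillation stays bounded.

The doubling of coordinates goes back to Kružkov [12] and to Ishii and Lions [10]. It is applied to $x$-dependent parabolic equations in [5, 16], and to nonlinear Neumann problems in [4]. We borrow several devices:

* translating barriers, from [1];
* the splitting of the diffusion into a reflected and a parallel part, as in [6, 17];
* the correction of a test function by the boundary data, from Barles [3];
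* an exponential weight at a non-convex boundary, as in Lions and Sznitman [15].

The lower bounds follow the pattern of Serrin's non-existence arguments [18].

## 2. A class of parabolic equations

Consider
$$u_t=a^{ij}(Du,x,t)D_{ij}u+b(Du,x,t), \tag{2.1}$$
where the coefficients are continuous and $A=[a^{ij}]=\sigma\sigma^T$ for an $n\times m$ matrix $\sigma$. Either $\Omega=\mathbb R^n$ and $u$ is periodic over a lattice, or $\Omega$ is a smooth bounded domain with outward normal $\nu$ and
$$B(Du,x):=D_\nu u-g(D^\top u,x)=0\quad\text{on }\partial\Omega. \tag{2.2}$$
Here $D^\top u$ is the tangential gradient, and $g\in C^2(\mathbb R^n\times\mathbb R^n)$ satisfies
$$|D_p^jD_x^kg|\le K(1+|p|)^{1-j}\qquad(j+k\le2). \tag{2.3}$$
Thus $B$ is Lipschitz in $p$, and $B(p+\lambda\nu,x)=B(p,x)+\lambda$. We fix a smooth function $\delta\ge0$ on $\mathbb R^n$, with bounded derivatives, such that $|D\delta|\le1$ and $D\delta=\nu$ on $\partial\Omega$.

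Solutions belong to $C(\overline\Omega\times[0,T])\cap C^{2,1}(\overline\Omega\times(0,T])$. The number $M>0$ bounds $\operatorname{osc}u(\cdot,t)$ for all $t\le T$. Matrices carry the Hilbert–Schmidt norm.

### 2.1 Structure conditions

Write $\hat p=p/|p|$ and $\tau=(I-\hat p\otimes\hat p)\sigma$. Let $\alpha>0$ and $\beta\ge0$ be continuous on $[P,\infty)$, where $P\ge0$. The following conditions are imposed only for $|p|>P$:
$$A(p,x,t)\ge\alpha(|p|)\,\hat p\otimes\hat p, \tag{H1}$$
$$|\tau(p,y,t)-\tau(p,x,t)|^2+\frac{|y-x|}{|p|}\,|b(p,y,t)-b(p,x,t)|\le\beta(|p|)\,|y-x|^2. \tag{H2}$$
For general boundary problems we also require that $\tau$ and $b$ be $C^1$ in $p$, with
$$\operatorname{trace}A+|p|^2|D_p\tau|^2+|D_pb|\le\beta(|p|). \tag{H3}$$

Condition (H1) is the degeneracy condition of [6]. The *strong form* of (H1)–(H3) has $I$ in place of $\hat p\otimes\hat p$ in (H1), and $\sigma$ in place of $\tau$.

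We call $\alpha,\beta$ *doubling* if $P\ge1$, both are positive, and each changes by at most a fixed factor on every interval $[s,2s]$ with $s\ge P$.

**Example 1:** If the coefficients do not depend on $x$, then (H2) holds with $\beta=0$. The same is true if $n=1$ and only $a^{11}$ depends on $x$, since then $\tau=0$.

**Example 2:** Let $A=a_0(|p|)\,\hat p\otimes\hat p+a_\infty(|p|)(I-\hat p\otimes\hat p)$ and $b=0$, with $s|a_\infty'|\le Ca_\infty$. Then (H1)–(H3) hold with $\alpha=a_0$ and $\beta=C(a_0+a_\infty)$.

For $a_0=s^k$ and $a_\infty=s^l$, condition (1.1) says that $k\ge-2$ and $l\le k+2$. Mean curvature flow gives equality in both. For $a_0=s^{-2}$ and $a_\infty=(\log s)^l$, it says that $l\le2$.

**Example 3:** Anisotropic mean curvature flow with forcing has
$$a^{ij}=G^{ij}(p,-1,x)\quad(i,j\le n),\qquad G=\bar m\,\bar F\,D^2\bar F,\qquad b=\bar f(p,-1,x).$$
The functions $\bar F>0$, $\bar m>0$ and $\bar f$ are smooth on $(\mathbb R^{n+1}\setminus\{0\})\times\mathbb R^n$. They are positively homogeneous in the first variable, of degrees $1$, $0$ and $1$. The Hessian $D^2\bar F$ in that variable is positive in non-radial directions.

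At a unit vector $\omega$ the kernel of $G$ is $\mathbb R\omega$. Hence $\sqrt G=\sqrt{G+\omega\otimes\omega}-\omega\otimes\omega$ is smooth and homogeneous of degree zero. Let $\sigma$ consist of its first $n$ rows.

The component of $(v,0)$ orthogonal to $(p,-1)$ has length at least $|v|(1+|p|^2)^{-1/2}$. So, for $x$ in a bounded set, the strong form of (H1)–(H3) holds with $P=1$, $\alpha=c/s^2$ and $\beta=C$.

**Example 4:** For smooth $\psi$ and $\theta$, with $0<\theta<\pi$, the conditions
$$D_\nu u=\psi(x),\qquad D_\nu u=\cos\theta(x)\sqrt{1+|Du|^2},\qquad D\bar F(Du,-1,x)\cdot(\nu,0)=\psi(x)$$
are of the form (2.2). The last is Young's law, and for it we assume $-\bar F(-\nu,0,x)<\psi<\bar F(\nu,0,x)$. Its left side increases between these limits, with positive derivative, as a function of $D_\nu u$.

Each condition can therefore be written $D_\nu u=\bar g(D^\top u,-1,x)$, where $\bar g(\cdot,x)$ is homogeneous of degree one and smooth away from the origin. A smooth homogeneous extension of $\bar g$, compactly supported in $x$, gives (2.3).

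### 2.2 The criterion

For $L>P$, let $r_L\ge0$ solve
$$-(1+s\beta r_L)\,r_L'=\alpha\quad\text{on }[P,L],\qquad r_L(L)=0.$$
The general form of our criterion is
$$\sup_L\int_P^Lr_L(s)\,ds=\infty. \tag{2.4}$$
For $\beta=0$ this says that $\int^\infty s\alpha\,ds=\infty$.

For doubling $\alpha,\beta$ and $\mu>0$, put
$$\varrho_\mu(s)=\min\Big\{\frac{s\alpha(s)}{\mu},\ \sqrt{\frac{\alpha(s)}{\beta(s)}}\Big\}.$$
This function is doubling, uniformly in $\mu$. Considering the two cases in the minimum shows that
$$\frac{s\alpha}{\varrho_\mu}=\max\{\mu,\ s\sqrt{\alpha\beta}\}=\max\{\mu,\ s\beta\varrho_\mu\}. \tag{2.5}$$

**Lemma 2.1.** *If $\alpha,\beta$ are doubling, then (2.4) is equivalent to (1.1).*

**Proof:** Since $r_L$ decreases, integration over $[s,2s]$ gives $r_L(1+s\beta r_L)\ge cs\alpha$ for $s\le L/2$. Hence $r_L\ge c\varrho_1$ there, and (1.1) implies (2.4).

If (1.1) fails, put $r(s)=\Lambda\int_s^\infty\varrho_1(\lambda)\,d\lambda/\lambda$, with $\Lambda\ge1$ so large that $r\ge\varrho_1$. By (2.5), $-(1+s\beta r)r'\ge\alpha$. Thus $r_L\le r$, while $\int_P^\infty r\le\Lambda\int_P^\infty\varrho_1<\infty$. ∎

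## 3. Gradient estimates for equations depending on position

### 3.1 Reduction to a one-dimensional problem

We first split off the diffusion in one direction, leaving the components of $\sigma$ orthogonal to it unchanged.

**Lemma 3.1.** *Let $|\zeta|=1$, $a>0$ and $\sigma\sigma^T\ge a\,\zeta\otimes\zeta$. Then*
$$\sigma\sigma^T=\sigma'\sigma'^T+\lambda^2\zeta\otimes\zeta,$$
*where $\lambda\ge\sqrt a$ and the columns of $\sigma-\sigma'$ are parallel to $\zeta$.*

**Proof:** The image of the closed unit ball under $\sigma$ has support function $|\sigma^Tv|\ge\sqrt a\,\zeta\cdot v$, so it contains $\sqrt a\,\zeta$. Hence $\sigma\omega=\lambda\zeta$ for some unit vector $\omega$ and some $\lambda\ge\sqrt a$. Take $\sigma'=\sigma(I-\omega\otimes\omega)$. ∎

Given points $x\ne y$, write $r=|y-x|$ and $e=(y-x)/r$, and let $v^\perp$ be the component of $v$ orthogonal to $e$. Subscripts $x$ and $y$ on the coefficients denote their values along $u$ at these points.

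After applying Lemma 3.1 at the two points, with directions $\zeta_x$ and $\zeta_y$, we set
$$\xi_0=-\lambda_x\zeta_x,\qquad \eta_0=\lambda_y\zeta_y,\qquad \xi_i,\ \eta_i=\text{the $i$-th columns of }\sigma_x',\ \sigma_y'.$$
Then $\sum\xi_i\otimes\xi_i=A_x$ and $\sum\eta_i\otimes\eta_i=A_y$, so that
$$u_t(y)-u_t(x)=\sum_{i=0}^m\Big[D^2u(y)(\eta_i,\eta_i)-D^2u(x)(\xi_i,\xi_i)\Big]+b_y-b_x. \tag{3.1}$$

Suppose that the first derivatives of $u(y)-u(x)-\varphi(|y-x|)$ vanish at $(x,y)$ and its Hessian is non-positive, with $s=\varphi'>P$ and $\varphi''\le0$. Then $Du(x)=Du(y)=se$. With $v_i=\eta_i-\xi_i$, the $i$-th bracket in (3.1) is at most
$$\varphi''\,(v_i\cdot e)^2+\frac sr|v_i^\perp|^2.$$
The choice $\zeta_x=\zeta_y=e$ gives $(v_0\cdot e)^2\ge4\alpha(s)$ and $\sum|v_i^\perp|^2=|\tau_y-\tau_x|^2$. By (H2),
$$u_t(y)-u_t(x)\le4\alpha(\varphi')\varphi''+\beta(\varphi')\,r\varphi'. \tag{3.2}$$

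### 3.2 Estimates for periodic solutions and convex domains

**Theorem 3.2.** *Assume (H1) and (H2). Let $u$ solve (2.1), and suppose that either $u$ is periodic, or $\Omega$ is convex and $D_\nu u=0$. Let $\varphi\ge0$ be continuous on $[0,R]\times[0,T]$, with $\varphi(R,\cdot)\ge M$. On $(0,R)\times(0,T]$ suppose that $\varphi(z,t)$ is $C^{2,1}$ and*
$$\varphi'>P,\qquad\varphi''\le0,\qquad\varphi_t\ge4\alpha(\varphi')\varphi''+\beta(\varphi')\,z\varphi'.$$
*If the inequality $|u(y,t)-u(x,t)|\le\varphi(|y-x|,t)$ holds for $|y-x|\le R$ at $t=0$, then it holds for all $t\le T$.*

**Corollary 3.3.** *For $u$ as in Theorem 3.2, let $r$ solve $-(M/T+s\beta r)r'=4\alpha$ with $r(L)=0$. If $\int_P^Lr\,ds\ge M$, then $|Du(\cdot,T)|\le L$. In particular, (2.4) implies a time-interior estimate.*

**Proof of Theorem 3.2:** Suppose that for some $\varepsilon>0$ the function
$$Z=u(y,t)-u(x,t)-\varphi(|y-x|,t)-\varepsilon t$$
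has a positive maximum over $|y-x|\le R$. Every maximum point has $t>0$ and $0<|y-x|<R$. We claim that at one of them $DZ=0$, $D^2Z\le0$ and $Z_t\ge0$. This is clear in the periodic case.

In the convex case, maximise $Z-\varepsilon'(\delta(x)+\delta(y))$ instead. If $y\in\partial\Omega$, the outward derivative in $y$ is $-\varphi'e\cdot\nu-\varepsilon'<0$, and similarly for $x$. So both points are interior, and the claim follows on letting $\varepsilon'\to0$.

Now (3.2) gives $Z_t\le-\varepsilon$, a contradiction. ∎

**Proof of Corollary 3.3:** Let $r^{-1}$ be the inverse function of $r$, and take
$$R=r(P),\qquad\varphi(z,t)=M(1-t/T)+\int_0^zr^{-1}.$$
Then $\varphi''=1/r'$, and the differential inequality holds with equality. Also $\varphi(\cdot,0)\ge M$, $\varphi(R,t)\ge\int_P^Lr\ge M$ and $\varphi(z,T)\le Lz$. Theorem 3.2 gives the bound.

The last assertion follows from the comparison $r\ge\min\{1,T/M\}\,r_L$. ∎

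## 4. Gradient estimates for boundary value problems

In this section, constants depend only on $\Omega$, on $K$ in (2.3), and on the doubling factor.

### 4.1 Description of a barrier

A concave modulus of continuity is an infimum of functions $s|z|+w(s)$. We will treat the slope $s$ as an additional variable, and replace $s|z|$ by a function adapted to the boundary condition.

**Lemma 4.1.** *There is a function $h(x,y,z,s)$, positively homogeneous of degree one in $z$ and of class $C^2$ for $z\ne0$ and $s\ge1$, with the following properties.*

1. *We have $h\ge s|z|/2$ and $h_s\ge|z|/2$. For $j+k+l\le2$,*
$$|D_{(x,y)}^jD_z^kD_s^lh|\le Cs^{1-l}|z|^{1-k}.$$
2. *Let $x,y\in\overline\Omega$ and $z=y-x\ne0$. If $y\in\partial\Omega$, then $B(h_z+h_y,y)>0$. If $x\in\partial\Omega$, then $B(h_z-h_x,x)<0$.*
3. *If $g\equiv0$, then $h_z$ is a positive multiple of $z$.*

**Proof:** For $\Lambda\ge1$ put
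$$z_n=z\cdot D\delta(x),\qquad z'=z-z_nD\delta(x),\qquad\|z\|^2=|z|^2+(\Lambda^2-1)z_n^2.$$
Then $\zeta=z'/\|z\|$ and $\vartheta=\Lambda z_n/\|z\|$ have size at most $1$. Let $\chi$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Define
$$\gamma(\zeta,s,x)=s^{-1}\chi(|\zeta|)\,g(s\zeta,x),\qquad H(x,z,s)=s\big(\|z\|+\gamma(\zeta,s,x)\,z_n\big).$$
By (2.3), $\gamma$ is bounded in $C^2$ as a function of $(\zeta,\log s,x)$, independently of $\Lambda$. Since $|z_n|\le\|z\|/\Lambda$, the function $H$ has property 1 once $\Lambda$ is large.

Let $x\in\partial\Omega$. Then $z'$ and $z_n$ are the tangential and normal components of $z$, and $|\zeta|^2+\vartheta^2=1$. We have $|z_n\partial_{z'}\zeta|\le C|\vartheta|$ and $z_n\partial_{z_n}\zeta=-\vartheta^2\zeta$. Hence
$$H_{z'}=s\big(\zeta+O(|\vartheta|)\big),\qquad H_{z_n}=s\big(\Lambda\vartheta+\gamma+O(|\vartheta|)\big),$$
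with constants independent of $\Lambda$. Also $s\gamma-g(s\zeta,x)=O(s|\vartheta|)$, because $\chi\ne1$ forces $|\vartheta|\ge\frac12$. It follows that
$$B(H_z,x)=s\big(\Lambda\vartheta+O(|\vartheta|)\big).$$
Fix $\Lambda$ large. Then for $x\in\partial\Omega$,
$$B(H_z,x)\text{ has the sign of }z\cdot\nu,\qquad|B(H_z,x)|\le Cs\,|z\cdot\nu|/|z|. \tag{4.1}$$
If $g\equiv0$ we take $H=s|z|$ instead, and (4.1) again holds.

Now let
$$h(x,y,z,s)=H(x,z,\tilde s),\qquad\tilde s=s\,e^{N(\delta(x)+\delta(y))}.$$
Properties 1 and 3 hold for each fixed $N>0$.

Let $y\in\partial\Omega$ and $z=y-x$. Smoothness of the boundary gives $z\cdot\nu(y)\ge-C|z|^2$. Moreover $|H_z(x,z,\tilde s)-H_z(y,z,\tilde s)|\le C\tilde s|z|$ and $h_y=N\tilde sH_s\,\nu(y)$. So (4.1) gives
$$B(h_z+h_y,y)\ge(N/2-C)\,\tilde s|z|.$$
If $x\in\partial\Omega$, then $z\cdot\nu(x)\le C|z|^2$ and $h_x=H_x+N\tilde sH_s\,\nu(x)$, with $|H_x|\le C\tilde s|z|$. So
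$$B(h_z-h_x,x)\le(C-N/2)\,\tilde s|z|.$$
These constants do not depend on $N$, and property 2 holds for large $N$. ∎

### 4.2 An estimate for arbitrary domains

**Theorem 4.2.** *Let $\Omega$ be any smooth bounded domain, and let $\alpha,\beta$ be doubling. Assume (H1)–(H3), in the strong form if $g\not\equiv0$. There is a constant $C$ such that every solution of (2.1), (2.2) satisfies*
$$|Du(\cdot,T)|\le CL\qquad\text{whenever}\qquad\int_P^L\min\Big\{\frac{T}{M}\,s\alpha(s),\ \sqrt{\frac{\alpha(s)}{\beta(s)}}\Big\}\,ds\ge CM.$$
*In particular, (1.1) implies a time-interior estimate.*

**Corollary 4.3.** *Let $u$ solve any of the flows in Example 3 on a smooth bounded domain, with any boundary condition (2.2). Then*
$$|Du(\cdot,T)|\le C\exp\big(C(M+M^2/T)\big),$$
*where $C$ depends only on the flow, the domain and the boundary condition.*

**Proof of Theorem 4.2:** Write $\mu=M/T$ and $\varrho=\varrho_\mu$. By (H1) and (H3), $\alpha\le\beta$, so $\varrho\le1$. Let $\Psi\ge0$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set
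$$w(s)=\varepsilon\int_{8P}^{8L}\varrho(\lambda)\,\Psi(s/\lambda)\,d\lambda,$$
where $\varepsilon>0$ is a small constant to be chosen. Then $w(8L)=w'(8L)=0$, and doubling gives
$$|w'|\le C\varepsilon\varrho,\qquad|w''|\le C\varepsilon\varrho/s,\qquad w(4P)\ge c\varepsilon\int_P^L\varrho.$$
Here and in the estimates below, $c$ and $C$ are independent of $\varepsilon$. Once $\varepsilon$ is fixed, we take the constant in the theorem so large that $w(4P)\ge M$.

On $\overline\Omega\times\overline\Omega\times[4P,8L]\times[0,T]$ define
$$Z(x,y,s,t)=u(y,t)-u(x,t)-h(x,y,y-x,s)-w(s)-\mu(T-t).$$
It suffices to show that $Z\le0$, since at $s=8L$ and $t=T$ this gives $u(y,T)-u(x,T)\le CL|y-x|$.

*Position of the maximum.* Suppose that $Z$ has a positive maximum. There $t>0$, $x\ne y$ and $s>4P$. Also $s<8L$, because $Z_s=-h_s<0$ at $s=8L$.

If $y\in\partial\Omega$, then $Du(y)=h_z+h_y+\lambda\nu$ with $\lambda\ge0$, so $B(Du(y),y)>0$ by Lemma 4.1. If $x\in\partial\Omega$, then $Du(x)=h_z-h_x-\lambda\nu$ with $\lambda\ge0$, so $B(Du(x),x)<0$. Both contradict (2.2), so $x$ and $y$ are interior.

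*First derivatives.* At the maximum,
$$h_s=-w',\qquad Du(y)=h_z+h_y,\qquad Du(x)=h_z-h_x.$$
Put $R=\varepsilon\varrho(s)$. The first equation gives $r\le CR\le C\varepsilon$. By homogeneity $s/2\le|h_z|\le Cs$, while $|h_x|+|h_y|\le Csr$.

For small $\varepsilon$, the segment from $Du(x)$ to $Du(y)$ therefore lies in $\{s/4\le|p|\le Cs\}$ and has length at most $Csr$. From now on $\alpha$, $\beta$ and $\varrho$ are evaluated at $s$. By (H2), (H3) and doubling,
$$|\tau_y-\tau_x|^2\le C\beta r^2,\qquad|b_y-b_x|\le C\beta sr. \tag{4.2}$$
In the strong form, (4.2) holds with $\sigma$ in place of $\tau$.

*Second derivatives.* Vary $(x,y,s)$ in a direction $(\xi,\eta,\dot s)$. Write $v=\eta-\xi=\kappa e+v^\perp$ and $X=|\xi|+|\eta|$. Homogeneity gives $h_{zz}e=0$ and $h_{sz}\cdot e=h_s/r\ge\frac12$. Also $h_{ss}+w''\le CR/s$. Since the Hessian of $Z$ is non-positive,
$$D^2u(y)(\eta,\eta)-D^2u(x)(\xi,\xi)\le Cs\Big(rX^2+X|v|+\frac{|v^\perp|^2}{r}\Big)+2\ell\dot s+\frac{CR}{s}\dot s^2,$$
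where $\ell=\kappa h_s/r+O(|v^\perp|+rX)$. In particular,
$$\ell^2\ge\kappa^2/8-C(|v^\perp|^2+r^2X^2).$$
Minimising over $\dot s$ replaces the last two terms of the Hessian inequality by $-cs\ell^2/R$. Using $r\le CR$ and Young's inequality, we obtain
$$D^2u(y)(\eta,\eta)-D^2u(x)(\xi,\xi)\le CsRX^2+\frac{Cs}{r}|v^\perp|^2-\frac{cs}{R}\kappa^2. \tag{4.3}$$

*Choice of directions.* We claim that the vectors in (3.1) can be chosen so that
$$\sum_i(|\xi_i|^2+|\eta_i|^2)\le C\beta,\qquad\sum_i|v_i^\perp|^2\le C\beta r^2,\qquad(v_0\cdot e)^2\ge c\alpha. \tag{4.4}$$
The first inequality follows from (H3).

If $g\not\equiv0$, the strong form allows $\zeta_x=\zeta_y=e$. Then $\sum|v_i^\perp|^2\le|\sigma_y-\sigma_x|^2$ and $v_0\cdot e=\lambda_x+\lambda_y$, which gives (4.4).

If $g\equiv0$, let $\zeta_x$ and $\zeta_y$ be the directions of $Du(x)$ and $Du(y)$. By Lemma 4.1 both equal $e+O(r)$. Hence
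$$(I-e\otimes e)\sigma_x'=\tau_x+O(r\sqrt\beta),\qquad\xi_0^\perp=O(r\sqrt\beta),$$
and likewise at $y$. Moreover $v_0\cdot e\ge(\lambda_x+\lambda_y)/2$ for small $\varepsilon$. With (4.2), this gives (4.4).

*The evolution equation.* Combining (3.1), (4.2)–(4.4) and (2.5), we find
$$0\le Z_t=u_t(y)-u_t(x)+\mu\le\mu+C\varepsilon s\beta\varrho-\frac c\varepsilon\,\frac{s\alpha}{\varrho}\le\Big(1+C\varepsilon-\frac c\varepsilon\Big)\frac{s\alpha}{\varrho}.$$
This is a contradiction when $\varepsilon$ is small. ∎

**Proof of Corollary 4.3:** By Example 3, the integrand in Theorem 4.2 is at least $c\min\{T/M,1\}/s$. So we may take $\log L=C(M+M^2/T)$. ∎

## 5. Lower bounds for the gradient

In this section the coefficients are smooth and independent of $t$, $A$ is positive definite, $b(0,x)=0$ and $g=0$. Constants are then solutions, so $\max u$ does not increase and $\min u$ does not decrease.

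If such a problem has a time-interior estimate, then by Theorem A.2 any smooth data satisfying the boundary condition give a solution for all time. To disprove the estimate, it is therefore enough to find data of fixed oscillation that force arbitrarily large gradients at a fixed time.

We extend $\alpha$ and $\beta$ to $[0,P]$ as constants. This preserves doubling.

### 5.1 Description of a lower barrier

Fix $M,T,L>0$. Let $r\in C^1[0,L]$ satisfy
$$r\ge0,\qquad r'<0,\qquad\int_0^Lr\,ds\le M/4. \tag{5.1}$$
Put $d=3M/(4L)$ and $z_1=d+r(0)$. Define $\phi$ on $[r(L),\infty)$ by $\phi(r(L))=-M/2$ and
$$\phi'=L\ \text{ on }[r(L),\,d+r(L)],\qquad\phi'(d+r(s))=s,\qquad\phi'=0\ \text{ on }[z_1,\infty).$$
Then $\phi$ is $C^1$ and piecewise $C^2$. By (5.1), $\phi\le M/2$, and $\phi=M/4$ at the point $z_0=d+r(L)\le M/L$. Wherever $\phi'(z)=s$, we have
$$z\ge r(s),\qquad0\ge\phi''(z)\ge1/r'(s). \tag{5.2}$$

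**Lemma 5.1.** *Let $f$ be continuous on $\overline\Omega$, and periodic in the periodic case. Near $\{|f|\le z_1\}$, let $f$ be smooth, with $Df\ne0$ and with $D_\nu f=0$ on $\partial\Omega$. Assume that $(x_1,0)\in\Omega$ and $f(x_1,0)=x_1$ for $|x_1|\le z_1$. Suppose that*
$$v^+=\phi(f)-\frac{Mt}{8T}\ \text{ on }\{f\ge r(L)\},\qquad v^-=-\phi(-f)+\frac{Mt}{8T}\ \text{ on }\{f\le-r(L)\}$$
*are a subsolution and a supersolution respectively. Then there are smooth data $u_0$, with oscillation $M$ and satisfying the boundary condition, such that any solution on $[0,T]$ with these data has $\sup|Du(\cdot,T)|\ge L/8$.*

**Proof:** Let $u_0$ be a smooth, odd, non-decreasing function of $f$, equal to $M/2$ where $f\ge M/(2L)$. Since $\phi(z)\le0$ for $z\le M/(2L)$, we have $v^+\le u_0$ at $t=0$. On $\{f=r(L)\}$ we have $v^+\le-M/2\le u$.

By Lemma A.1, $v^+\le u$, so $u(z_0,0,T)\ge M/8$. In the same way $u(-z_0,0,T)\le-M/8$. The result follows since $z_0\le M/L$. ∎

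### 5.2 Periodic solutions

**Theorem 5.2.** *If (2.4) fails, then in every dimension there is an equation with smooth periodic coefficients, satisfying (H1) and (H2), whose periodic solutions have no time-interior estimate.*

**Proof:** Extend $r_L$ to $[0,L]$ by its differential equation. For $L\ge P+1$ we have $r_L(P+1)\le\int_P^Lr_L$ and $|r_L'|\le\alpha$. So there is an $R_0$, independent of $L$, that bounds both $r_L$ and $\int_0^Lr_L$.

Choose smooth functions $\tilde\alpha$ and $\tilde\beta$, constant near $0$, with
$$\alpha\le\tilde\alpha\le2\alpha,\qquad0\le\tilde\beta\le\beta,\qquad s(\beta-\tilde\beta)R_0\le1.$$
Then $r=4r_L$ satisfies $-(1+s\tilde\beta r)r'\ge\tilde\alpha$. Take $M=16R_0$, $T=M/8$ and $R=4R_0+1$. For large $L$, (5.1) holds and $z_1<R$.

Let $V$ be smooth and $5R$-periodic, with $|V'|\le1$ and $V(x_1)=x_1$ on $[-R,R]$. The equation
$$u_t=\tilde\alpha(|Du|)\Delta u+\tilde\beta(|Du|)\,V(x_1)\,D_1u$$
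satisfies (H1) and (H2). Let $f$ be $10R$-periodic in $x_1$, equal to $\operatorname{sign}(x_1)\operatorname{dist}(x_1,5R\mathbb Z)$ for $|x_1|\le5R$.

By (5.2), the right side of the equation, evaluated on $v^+$, is at least
$$\tilde\alpha/r'+s\tilde\beta r\ge-1=v^+_t.$$
Likewise $v^-$ is a supersolution. Lemma 5.1 now applies for all large $L$. ∎

### 5.3 Domains with a neck

**Theorem 5.3.** *Let $n\ge2$ and $b=0$. Suppose that $\alpha,\beta$ are doubling and that, for $|p|>P$,*
$$\hat p\cdot A\hat p\le K\alpha(|p|),\qquad K^{-1}\beta(|p|)\le\operatorname{trace}A\le K\beta(|p|). \tag{5.3}$$
*There are a smooth bounded domain $\Omega$, a constant $c_0>0$ and, for each $M>0$, a time $T_0>0$ with the following property. If*
$$T\le T_0,\qquad L\ge M/c_0,\qquad\int_0^L\min\Big\{\frac TM\,s\alpha(s),\ \sqrt{\frac{\alpha(s)}{\beta(s)}}\Big\}\,ds\le c_0M,$$
*then there are smooth data with oscillation $M$ and $D_\nu u_0=0$ for which any solution of the Neumann problem on $[0,T]$ has $\sup|Du(\cdot,T)|\ge L/8$.*

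**Corollary 5.4.** *Suppose in addition that (H1)–(H3) hold. Then the Neumann problem for $u_t=a^{ij}(Du,x)D_{ij}u$ has a time-interior estimate on every smooth bounded domain if and only if (1.1) holds.*

**Proof of Theorem 5.3:** After enlarging $K$, (5.3) holds for all $p\ne0$ and $|x|\le1$. Write $x=(x_1,x')$. For a small $\varepsilon$, take any smooth bounded domain with
$$\Omega\cap\{|x_1|<\varepsilon\}=\{|x_1|<\varepsilon,\ |x'|<\varepsilon e^{x_1^2/2}\}.$$
Let $E=e^{|x'|^2/2}$ and $f=x_1E$. Then
$$Df=E\,(1,\ x_1x'),\qquad D^2f=\begin{pmatrix}0&Ex'^T\\ Ex'&f\,(I+x'\otimes x')\end{pmatrix}.$$
The normal to the neck is parallel to $(-x_1,\,x'/|x'|^2)$, so $D_\nu f=0$ there. The set $\{|f|<\varepsilon\}$ lies in the neck. On it, $|x'|\le2\varepsilon$ and $1\le E\le|Df|\le2$.

At a point with $0\le f<\varepsilon$, evaluate $A$ at $p=sDf$ and let $\mathcal T=\operatorname{trace}A$. Since $e_1=Df/E-x_1(0,x')$,
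$$\sqrt{a^{11}}\le2\sqrt{\hat p\cdot A\hat p}+2\varepsilon f\sqrt{\mathcal T}.$$
The Cauchy–Schwarz inequality, (5.3) and doubling then give, for small $\varepsilon$,
$$a^{ij}D_{ij}f\ge f(\mathcal T-a^{11})-8\varepsilon\sqrt{a^{11}\mathcal T}\ge f\mathcal T-9\varepsilon\sqrt{a^{11}\mathcal T}\ge c\beta f-C\varepsilon\sqrt{\alpha\beta}.$$
Here $\alpha$ and $\beta$ are evaluated at $s$, and $c,C$ are independent of $\varepsilon$. Provided $z_1<\varepsilon$, (5.2) yields
$$a^{ij}D_{ij}v^+\ge-\frac{C\alpha}{|r'|}+cs\beta r-C\varepsilon s\sqrt{\alpha\beta},\qquad s=\phi'. \tag{5.4}$$

Let $\varrho=\varrho_{M/T}$, and choose
$$r(s)=\Lambda\int_s^{2L}\varrho(\lambda)\,\frac{d\lambda}{\lambda},$$
with $\Lambda$ so large that $r\ge\varrho$ on $[0,L]$. By (2.5), the right side of (5.4) is at least
$$cs\beta\varrho-C\Big(\frac1\Lambda+\varepsilon\Big)\Big(\frac MT+s\beta\varrho\Big).$$
Fix $\Lambda$ large and $\varepsilon$ small, independently of $M$, $T$ and $L$, so that this is at least $-M/(8T)$. Then $v^+$ is a subsolution. The same calculation, with $-x_1$ in place of $x_1$, shows that $v^-$ is a supersolution.

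It remains to check (5.1) and $z_1<\varepsilon$. If $c_0$ is small, doubling gives
$$\int_0^Lr\,ds\le\Lambda\int_0^{2L}\varrho\,ds\le M/4.$$
Splitting the integral for $r(0)$ at $M/\varepsilon$, we obtain
$$r(0)\le\frac{\Lambda T}{M}\int_0^{M/\varepsilon}\alpha\,ds+\frac\varepsilon4\le\frac\varepsilon2$$
when $T\le T_0(M)$. Finally $d\le c_0<\varepsilon/2$ for small $c_0$. Lemma 5.1 completes the proof. ∎

**Proof of Corollary 5.4:** Sufficiency is Theorem 4.2. If (1.1) fails, dominated convergence gives $\int_0^\infty\varrho_{M/T}\,ds\to0$ as $T\to0$. So for each $M$ and all small $T$, Theorem 5.3 applies with arbitrarily large $L$. ∎

**Remark:** The hypothesis of [6] alone does not suffice on non-convex domains. An equation of Example 2 with $a_0=s^{-2}$ and $a_\infty=(\log s)^3$ for large $s$ has a time-interior estimate on every convex domain, and has none on the domain above.

## 6. Application of gradient estimates to the Neumann and capillary problems

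**Theorem 6.1.** *Assume the hypotheses of Theorem 4.2 and condition (1.1). Let $A$, $b$ and $g$ be smooth and independent of $t$, with $A$ positive definite. Then for every $u_0\in C(\overline\Omega)$, the problem (2.1), (2.2) has a unique solution*
$$u\in C(\overline\Omega\times[0,\infty))\cap C^\infty(\overline\Omega\times(0,\infty)),\qquad u(\cdot,0)=u_0.$$
*If $b=0$ and $g=0$, then $u$ converges smoothly to a constant as $t\to\infty$.*

*In particular, this applies to every flow in Example 3 with every boundary condition in Example 4.*

**Proof:** We first approximate $u_0$ by data satisfying the boundary condition. Let $v$ be smooth, and let $\tilde B$ be a smooth extension of $B(Dv,x)$ from $\partial\Omega$. Choose a smooth, compactly supported $\chi$ with $\chi(0)=0$ and $\chi'(0)=1$. For small $\varepsilon$, the function
$$v+\varepsilon\,\chi\big(\operatorname{dist}(x,\partial\Omega)/\varepsilon\big)\,\tilde B$$
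is smooth and uniformly close to $v$. Its gradient on $\partial\Omega$ is $Dv-\tilde B\nu$, so it satisfies (2.2). Hence there are smooth functions $u_0^j$ satisfying (2.2) that converge uniformly to $u_0$.

Let $u^j$ be the solutions given by Theorem A.2. Comparison with $u_0^j\pm C_jt$ bounds $u^j$ on finite time intervals. Theorem 4.2 then bounds $Du^j$ away from $t=0$, so $u^j$ exists for all time.

By Lemma A.1, $\sup|u^j-u^k|\le\sup|u_0^j-u_0^k|$. So the $u^j$ converge uniformly to a continuous function $u$ with initial value $u_0$. On each interval $[t_1,t_2]\subset(0,\infty)$, Theorems 4.2 and A.2 bound all derivatives of $u^j$ independently of $j$. Thus $u$ is a smooth solution for $t>0$. Uniqueness follows from Lemma A.1.

If $b=0$ and $g=0$, then $\max u$ and $\min u$ are monotone and bounded. The same estimates bound all derivatives uniformly for $t\ge1$. A limit of $u(\cdot,t_j+\cdot)$, with $t_j\to\infty$, is a solution whose maximum is constant in time. By the strong maximum principle and Hopf's lemma it is constant. Hence $\max u$ and $\min u$ have the same limit, and the derivative bounds give smooth convergence. ∎

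## Appendix. Comparison and regularity

**Lemma A.1.** *Let $u$ solve (2.1), (2.2), and let $U\subset\overline\Omega$ be closed. Let $v$ be continuous on $U\times[0,T]$. For $t>0$, suppose that $v$ is $C^1$, and is $C^{2,1}$ up to each side of finitely many disjoint smooth hypersurfaces in $U$. Suppose that $v$ is a subsolution of (2.1), with $B(Dv,x)\le0$ on $\partial\Omega$.*

*If $v\le u$ at $t=0$ and on the boundary of $U$ relative to $\overline\Omega$, then $v\le u$. The corresponding statements hold for supersolutions and for periodic functions.*

**Proof:** Otherwise $v-u-\varepsilon t-\varepsilon'\delta$ has a positive maximum for some $\varepsilon>0$ and all small $\varepsilon'>0$, at times bounded away from $0$. The maximum is not on $\partial\Omega$, since there it would give $B(Dv,x)\ge B(Du,x)+\varepsilon'$.

So at the maximum, $v_t\ge u_t+\varepsilon$, $Dv=Du+\varepsilon'D\delta$ and $D^2v\le D^2u+\varepsilon'D^2\delta$. On one of the hypersurfaces the last inequality holds for either one-sided Hessian, because a quadratic form that is non-positive on a half-space is non-positive. Letting $\varepsilon'\to0$ contradicts the subsolution inequality. ∎

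We quote the standard theory of quasilinear oblique derivative problems in the following form; see [13, Chapters VIII, XII and XIII]. A gradient bound makes the equation uniformly parabolic, and (2.2) is uniformly oblique.

**Theorem A.2.** *Let $\Omega$, $A$, $b$ and $g$ be smooth and independent of $t$, with $A$ positive definite. For smooth $u_0$ satisfying (2.2), there is a solution on a maximal interval $[0,T^*)$, smooth on $\overline\Omega\times(0,T^*)$.*

*If $|u|+|Du|\le K_0$ on $\overline\Omega\times[t_1,t_2)$, then for each $\varepsilon>0$ every derivative of $u$ is bounded on $\overline\Omega\times[t_1+\varepsilon,t_2)$ in terms of $K_0$, $\varepsilon$, $\Omega$, $A$, $b$ and $g$. If $T^*<\infty$, then $|u|+|Du|$ is unbounded as $t\to T^*$. The same holds for periodic problems.*
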